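\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Black}{\textsc{Black}}
\newcommand{\Red}{\textsc{Red}}
\newcommand{\Green}{\textsc{Green}}
\newcommand{\SEH}{\textsc{Space-Efficient-Hierholzer}}

\title{\bfseries Space-Efficient Hierholzer:\\ Correctness by Counting at One Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short correctness proof for the algorithm of Ismaili Alaoui, Plump, and Wild (SOSA 2026), which outputs an Eulerian cycle of a directed multigraph with $n$ vertices and $m$ edges in $\mathrm{O}(m)$ time and $\mathrm{O}(n\lg m)$ bits of working memory.
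The original proof takes seven lemmas and two corollaries.
Ours counts arrivals and departures at the current vertex, and then finishes with the classical last-exit induction.
It is self-contained, allows loops and parallel edges, and covers both the conceptual algorithm, with arbitrary choices, and its implementation by counters.
\end{abstract}

\section{Introduction.}

An \emph{Eulerian cycle} lists each edge of a graph once, in an order that forms a closed walk.
Hierholzer's method~\cite{H} finds one in linear time by splicing closed trails together, but its usual implementations store something for every edge.
The variant \SEH{} of Ismaili Alaoui, Plump, and Wild~\cite{IPW} stores only a constant number of words per vertex.
It explores a directed graph against the direction of the edges, and outputs each edge when it later retraces it.
Their main result is that this produces an Eulerian cycle, in order, in $\mathrm{O}(m)$ time and $\mathrm{O}(n\lg m)$ bits of working memory.

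In this paper, we give a simpler proof of that result, for the same algorithm and in the same model.

\subsection{The Original Proof.}

Because exploration and output are interleaved, it is not obvious that consecutive output edges meet, nor that every edge is output.
For the first point, \cite{IPW} maintains a two-case invariant on the unexplored degrees of all vertices and uses it to track a \emph{needle vertex}.
A second degree invariant shows that the output is closed.
For the second point, the output is deleted from the graph, and the remaining components are compared with the tree of discovery edges.

\subsection{Our Idea.}

We look only at the current vertex $u$, and only when it has no incoming edge left to explore.
The traversal has arrived at $u$ once more often than it has left.
Exploration cannot be responsible for this surplus, since it has used all of its ways out of $u$, and it has equally many ways in.
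So the output is responsible, which means that the output ends at $u$.
The same equation shows that all outgoing edges of $u$ have been explored.

It follows that the edge by which a vertex was discovered is its last exit, and an induction in order of discovery completes the proof.
The needle vertex, both degree invariants, and the decomposition into components are no longer needed.

\subsection{Related Work.}

The only earlier proof for this algorithm that we know of is the one in~\cite{IPW}.
Our Lemma~\ref{lem:count} takes the place of Lemmas 1--3 there.
Like them, it is a form of Hierholzer's observation that a trail can get stuck only where it began.

The last-exit induction is classical, and we claim no novelty for it.
It is the standard argument for Tarry's maze traversal~\cite{T}, of which the present traversal is a special case once directions are ignored.
It also underlies the BEST theorem of van Aardenne-Ehrenfest and de Bruijn~\cite{AB}; see~\cite{G} for an exposition.
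Edmonds and Johnson~\cite{EJ} discuss both maze search and last-exit trees as ways to compute Euler tours.

In fact, the time and space bounds alone are met by the classical two-phase method: compute a spanning tree directed towards the start, then walk forwards, using each vertex's tree edge last.
That method is a different algorithm, and its analysis starts from a finished spanning tree and an uninterrupted walk.
\SEH{} has neither, and our proof shows that one equation is enough to do without them.

For undirected graphs, Grigorescu et al.~\cite{GINSW} obtain the same bounds by another method.

\subsection{Outline.}

Section~\ref{s:preliminaries} fixes the model, Section~\ref{s:algorithm} restates the algorithm, and Section~\ref{s:analysis} contains the proofs.
None of the results cited above is assumed.

\section{Preliminaries.}
\label{s:preliminaries}

Let $G$ be a directed multigraph on $V=\{1,\dots,n\}$ with $m\ge 1$ edges, possibly including loops.
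An edge from $u$ to $v$ is written $uv$.
We assume that $G$ is \emph{Eulerian}: it is strongly connected, and the in-degree and out-degree of each vertex $v$ have a common value $d(v)$.
In particular, $n\le m$.
A \emph{trail} is a directed walk that repeats no edge, so an Eulerian cycle is a closed trail of length $m$.

The input is read-only, and the output is a write-only stream; neither counts as working memory.
In constant time, we can look up $d(v)$, the $i$th in-neighbour $\Gamma^-(v,i)$, or the $i$th out-neighbour $\Gamma^+(v,i)$, and we can operate on integers of $\mathrm{O}(\lg m)$ bits, where $\lg m=\max\{1,\log_2 m\}$.
Queries and output mention only the endpoints of edges.
We may therefore regard parallel edges $uv$ as having the same relative order in the out-list of $u$ and the in-list of $v$.

\section{The Space-Efficient Hierholzer Algorithm.}
\label{s:algorithm}

Both forms of the algorithm in this section are due to~\cite{IPW}.

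\subsection{Conceptual Algorithm.}

The traversal starts by visiting an arbitrary vertex $v_0$, with every edge coloured \Black{}.
At the current vertex $u$, it applies the first of the following rules that is possible, breaking ties between edges arbitrarily.
\begin{enumerate}
\item \emph{Explore} a \Black{} incoming edge $vu$: colour it \Red{} if $v$ is unvisited and \Green{} otherwise, and move to $v$.
\item \emph{Write} a \Green{} outgoing edge $uv$ and move to $v$.
\item \emph{Write} a \Red{} outgoing edge $uv$ and move to $v$.
\item Stop.
\end{enumerate}
Writing an edge appends it to the output and removes its colour.
Rules 2 and 3 only retrace edges, so only Rule 1 reaches new vertices.
Thus each visited vertex other than $v_0$ receives exactly one \Red{} outgoing edge, at its first visit, and $v_0$ receives none.%
\footnote{In~\cite{IPW}, written edges are called \textsc{Dashed}, and Rule 3 or Rule 4 is selected according to whether $u\ne v_0$ or $u=v_0$. This is equivalent, since the proof of Theorem~\ref{thm:rules} shows that Rule 4 is reached only at $v_0$.}

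For example, take the edges $12,21,23,32$ and $v_0=1$.
One run explores $21$ (\Red{}) and $12$ (\Green{}), writes $12$, and explores $32$ (\Red{}) and $23$ (\Green{}).
Back at vertex $2$, it prefers $23$ to $21$, and so finishes by writing $23,32,21$.

\subsection{Space-Efficient Implementation.}

Algorithm~\ref{alg} stores no colours.
The counter $\texttt{next}[u]$ runs through the in-list of $u$ and then through its out-list.
The entry $B[u]$ holds the head of the \Red{} edge leaving $u$, and $\texttt{skipped}[u]$ records whether that edge has been postponed.%
\footnote{Apart from condensing the pseudocode of~\cite{IPW}, we omit a redundant test $v\ne v_0$ and test \texttt{skipped} first in Line~\ref{l:skip}, which avoids a query past the end of a list. The moves and the output are unchanged.}

\begin{algorithm}[tbh]
\caption{\SEH{}~\cite{IPW}}\label{alg}
\begin{algorithmic}[1]
\State set all entries of $\texttt{next}$, $\texttt{visited}$, $\texttt{skipped}$, and $B$ to $0$
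\State $c\gets 0$;\quad $u\gets v_0$;\quad $\texttt{visited}[v_0]\gets 1$
\While{$c<m$}
    \State $\texttt{next}[u]\gets\texttt{next}[u]+1$
    \If{$\texttt{next}[u]\le d(u)$} \Comment{Rule 1.}
        \State $v\gets\Gamma^-(u,\texttt{next}[u])$
        \If{$\texttt{visited}[v]=0$}
            \State $\texttt{visited}[v]\gets 1$;\quad $B[v]\gets u$
        \EndIf
    \Else \Comment{Rules 2 and 3.}
        \State $i\gets\texttt{next}[u]-d(u)$
        \If{$\texttt{skipped}[u]=0$ \textbf{and} $\Gamma^+(u,i)=B[u]$}\label{l:skip}
            \State $\texttt{skipped}[u]\gets 1$;\quad $\texttt{next}[u]\gets\texttt{next}[u]+1$;\quad $i\gets i+1$
        \EndIf
        \State \textbf{if} $i>d(u)$ \textbf{then} $v\gets B[u]$ \textbf{else} $v\gets\Gamma^+(u,i)$
        \State \textsc{Write}$(uv)$;\quad $c\gets c+1$
    \EndIf
    \State $u\gets v$
\EndWhile
\end{algorithmic}
\end{algorithm}

\section{Analysis.}
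\label{s:analysis}

We first prove the rules correct, then check that the pseudocode follows them, and finally bound its cost.

\subsection{Proof of Correctness.}

\begin{lemma}
\label{lem:count}
Whenever the current vertex $u$ has no \Black{} incoming edge, the output so far is a trail from $v_0$ to $u$, and $u$ has no \Black{} outgoing edge.
\end{lemma}

\begin{proof}
We use induction over these moments.
At the first, the output is the empty trail at $v_0$.
At each later one, it is the trail of the previous moment, extended by a new edge leaving its endpoint.
So the output is a trail from $v_0$ to some vertex $w$.
Let $b$ be the number of \Black{} edges leaving $u$.

Count the traversal's arrivals at $u$ minus its departures from $u$, treating the start as an arrival at $v_0$.
The total is $1$, because the traversal is now at $u$.
The start and the writing moves trace out the output trail, so they contribute $[u=w]$, that is, $1$ if $u=w$ and $0$ otherwise.
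The exploring moves have arrived along $d(u)-b$ outgoing edges and departed along all $d(u)$ incoming edges, so they contribute $-b$.
Hence
\[
    1=[u=w]-b,
\]
which forces $u=w$ and $b=0$.
\end{proof}

\begin{theorem}
\label{thm:rules}
Every run of the conceptual algorithm stops within $2m$ moves and outputs an Eulerian cycle.
\end{theorem}

\begin{proof}
Each edge is explored at most once and written at most once, so the run stops within $2m$ moves, say at $z$.
By Lemma~\ref{lem:count}, its output $T$ is a trail from $v_0$ to $z$.
Call a vertex \emph{finished} if $T$ contains all its outgoing edges.
When Rule 3 or 4 is applied at a vertex, none of its outgoing edges is \Green{} or, by Lemma~\ref{lem:count}, \Black{}; so that vertex is finished.

In particular, $z$ is finished.
Then $z=v_0$, as otherwise $T$ would enter $z$ along $d(z)+1$ distinct edges.
Thus $T$ is closed and enters every vertex as often as it leaves it.
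It therefore contains all \emph{incoming} edges of every finished vertex.

Every visited vertex is finished, by induction in order of first visit.
We have seen this for $v_0$.
Any other visited vertex $v$ is first reached from an earlier vertex $u$, over an edge $vu$ that turns \Red{}.
Since $u$ is finished, $T$ contains $vu$.
So Rule 3 was applied at $v$, and $v$ is finished.

Hence every edge leaving a visited vertex lies in $T$ and leads to a visited vertex.
As $G$ is strongly connected, $T$ contains every edge.
\end{proof}

\begin{theorem}
\label{thm:code}
Algorithm~\ref{alg} performs a run of the conceptual algorithm, one move per iteration.
It therefore outputs an Eulerian cycle.
\end{theorem}

\begin{proof}
Suppose that the iterations so far have followed the rules, and that another begins at $u$.
Since $c<m$, Theorem~\ref{thm:rules} shows that the rules do not stop here.
The first $d(u)$ iterations at $u$ take its incoming edges one by one, as Rule 1 requires, and record each first visit and its \Red{} edge in \texttt{visited} and $B$.

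In any later iteration at $u$, all unwritten outgoing edges are \Green{} or \Red{} by Lemma~\ref{lem:count}, and there is at least one.
If $u=v_0$, none is \Red{}, and since $B[u]=0$ the code writes the out-list in order.
Otherwise, the \Red{} edge is the first copy of the edge from $u$ to $B[u]$, say at position $p$ of the out-list.
The code skips this position and returns to it when $i=d(u)+1$, so it writes the positions in the order
\[
    1,\dots,p-1,\quad p+1,\dots,d(u),\quad p.
\]
In both cases it follows Rules 2 and 3.
By Theorem~\ref{thm:rules}, the loop must therefore end.
It does so when all $m$ edges are written, at which point the rules stop too.
\end{proof}

\subsection{Space and Time Complexity.}

\begin{theorem}
Algorithm~\ref{alg} takes $\mathrm{O}(m)$ time and $\mathrm{O}(n\lg m)$ bits of working memory.
\end{theorem}

\begin{proof}
The set-up takes $\mathrm{O}(n)$ time, and $n\le m$.
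By Theorems~\ref{thm:rules} and~\ref{thm:code}, at most $2m$ iterations follow, each taking constant time.
The working memory consists of $4n+\mathrm{O}(1)$ integers between $0$ and $2m+1$.
\end{proof}

\section{Conclusion.}

The correctness of \SEH{} comes down to the equation $1=[u=w]-b$ and the classical last-exit induction.
The equation says that exploration always returns to the end of the output, and that it leaves no outgoing edge there unexplored.
The first fact makes the output a trail.
The second makes the \Red{} edge a last exit, and it also explains why the implementation can scan an out-list without knowing which of its edges have been explored.

\end{document}
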